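# Lepton Mixing from Δ(3n²) and Δ(6n²) and CP with a Z₂ Inherited through the Seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the one-parameter lepton mixing patterns of a type-I seesaw with flavor group $\Delta(3n^2)$ or $\Delta(6n^2)$, $n\neq3$, any abelian auxiliary group, and CP. The mass matrix of the three right-handed neutrinos preserves $Z_2\times CP$, while their Yukawa matrix preserves the same CP symmetry and an arbitrary subgroup. We give a necessary and sufficient condition for the light neutrinos to inherit a $Z_2\times CP$ symmetry. The inherited $Z_2$ need not belong to the flavor group. Besides the known series of patterns there are exactly four further ones, each with one free angle and unconstrained masses. The known series require $\sin^2\theta_{12}>0.316$, more than two standard deviations above the measured value. The new ones give $\sin^2\theta_{12}=0.305$ already for $n=5$. For $n=10$, one of them has all three angles and the Dirac phase within $1\sigma$ of the data. We also prove that these examples cannot arise from residual subgroups of any finite group in the conventional approach.

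## 1 Introduction

With the JUNO data [1], the global fit of the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix yields, for normal ordering [2] (see also [3]),

$$
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057},\quad \sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055},\quad \sin^2\theta_{23}=0.480^{+0.076}_{-0.015},\quad \delta=\left(207^{+24}_{-38}\right)^\circ. \tag{1}
$$

A predictive way to explain these values combines a finite flavor group with CP [4,5]. The charged leptons preserve an abelian subgroup $G_e$, and the neutrinos preserve $Z_2\times CP$. One column of the PMNS matrix is then fixed, and all six mixing parameters are functions of one angle $\theta$.

Hagedorn, Meroni and Molinaro [6] carried out this program for $\Delta(3n^2)$ and $\Delta(6n^2)$ with $3\nmid n$ and $G_e=Z_3$. They obtained three series, cases 1), 2) and 3). Other residual groups and indices were treated in [7,8], and the groups of order below 2000 were scanned in [9]. JUNO puts these patterns under pressure [10]. With the present data, cases 1), 2) and 3 a) lie outside the $3\sigma$ ranges, and case 3 b.1) needs $\sin^2\theta_{12}>0.316$ for every $n$.

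These studies assume that the $Z_2$ acts on the lepton doublets as an element of the flavor group. In a seesaw this assumption is stronger than necessary. The $Z_2$ can be a symmetry of the heavy neutrino mass matrix only, and be passed on to the light neutrinos by a Yukawa matrix with a different residual symmetry. In this paper we determine when this happens and classify the outcome. We admit every representation of the three right-handed neutrinos, every residual group of the Yukawa matrix, every $G_e$ that distinguishes the generations, and every consistent CP transformation.

We recover cases 1) to 3) and find four new series, which we call cases 4) to 7). Case 4) exists for both families of groups, while the others need $\Delta(6n^2)$. Cases 4) and 5) depend on two group-theoretical indices, like case 3), and in general violate CP. Cases 6) and 7) depend on one discrete angle and fix an element of the PMNS matrix independently of $n$.

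Several ingredients have appeared before. King and Luhn [11] pointed out that the symmetry of the neutrino mass matrix can be accidental in models with $\Delta(3n^2)$ or $\Delta(6n^2)$. Mass-independent mixing in the seesaw is the subject of form dominance [12]. The transfer of mixing from a singlet sector by a symmetry of the Yukawa couplings was discussed in [13]. The tri-direct approach [14] also uses three residual symmetries, but it has two right-handed neutrinos and ties the mixing to the masses. To our knowledge, the criterion, the classification and the series presented here are new.

Section 2 describes the approach and the groups. Section 3 contains the classification, and section 4 the mixing patterns. We conclude in section 5. Appendix A collects conventions and data. Appendix B shows that our examples are out of reach of the conventional approach for all finite groups.

## 2 Approach

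### 2.1 Residual symmetries in the seesaw and lepton mixing

Let $G_f$ be a finite group. The doublets $L$ and the right-handed neutrinos $N$ transform in three-dimensional unitary representations $\rho$ and $\sigma$. CP acts on them through symmetric unitary matrices $X$ and $X_N$, which realize one automorphism $\iota$ of $G_f$ [4,5]:

$$
X\rho(g)^*X^{-1}=\rho(\iota(g)),\qquad X_N\,\sigma(g)^*X_N^{-1}=\sigma(\iota(g)).
$$

Up to a constant, the light neutrino mass matrix is $m_\nu=Y^TM^{-1}Y$, where $Y$ is the Yukawa matrix and $M$ the heavy mass matrix. We make three assumptions.

- **Charged leptons.** The matrix $m_l^\dagger m_l$ is invariant under a subgroup $G_e$, under which $L$ splits into three inequivalent singlets.
- **Yukawa matrix.** $Y$ is invariant under CP and under a subgroup $G_D=\iota(G_D)$:
$$
Y\rho(g)=\sigma(g)Y\quad(g\in G_D),\qquad YX=X_NY^*. \tag{2}
$$
- **Heavy neutrinos.** $M$ is invariant under $Z_2\times CP$. The generator $z\in G_f$ of the $Z_2$ acts as $\sigma(z)=\pm(2uu^\dagger-1)$ for a unit vector $u$, and
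$$
\sigma(z)^TM^{-1}\sigma(z)=M^{-1},\qquad X_NM^{-1}X_N=(M^{-1})^*,\qquad X_N\sigma(z)^*=\sigma(z)X_N. \tag{3}
$$

Apart from these conditions, $Y$ and $M$ are arbitrary invertible matrices. The setting of [6] corresponds to $\sigma=\rho$ and $z\in G_D$. We call a solution of the first equation in (2) an intertwiner.

**Criterion.** *The matrix $m_\nu$ has a mass eigenvector $v$, $m_\nu v\propto v^*$, that is constant on a non-empty open set of couplings if and only if*

$$
uu^\dagger=\sum_{g\in G_D}c_g\,\sigma(g)\qquad\text{for some } c_g\in\mathbb C. \tag{4}
$$

*In this case $vv^\dagger=\sum_g c_g\,\rho(g)$. With $Z=2vv^\dagger-1$ one has $XZ^*=ZX$, and $m_\nu$ ranges over all invertible symmetric solutions of*

$$
Z^Tm_\nu Z=m_\nu,\qquad Xm_\nu X=m_\nu^*. \tag{5}
$$

*Sufficiency.* By (2) and (4), $\sum_gc_g\rho(g)=Y^{-1}uu^\dagger Y$ for every invertible intertwiner $Y$. The unitary matrix $W=Y(Y^\dagger Y)^{-1/2}$ is also an intertwiner. Hence the sum equals $vv^\dagger$ with $v=W^\dagger u$, and $Z=\pm Y^{-1}\sigma(z)Y$ does not depend on $Y$. Inserting this into (3) and using (2) gives (5) and $XZ^*=ZX$. The first equation in (5) implies $m_\nu v\propto v^*$. Conversely, if $m_\nu$ solves (5), then $M^{-1}=(Y^T)^{-1}m_\nu Y^{-1}$ solves (3).

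*Necessity.* Choose a basis of the fields $N$ in which $X_N=1$ and $u=(1,0,0)^T$. Then $\mu=M^{-1}$ is real and symmetric, with diagonal blocks of sizes one and two. For fixed $Y$, the condition on $v$ reads

$$
\mu\,Yv\in\mathbb C\,(Y^T)^{-1}v^*.
$$

It is linear in $\mu$, so it holds for all $\mu$ of this form. If $Yv$ had a component orthogonal to $u$, the vectors $\mu Yv$ would span at least two dimensions. Thus $Yv\propto u$ and $(Y^T)^{-1}v^*\propto u$. Together these give

$$
Yvv^\dagger=uu^\dagger Y. \tag{6}
$$

The solutions of (2) are the fixed points of the antilinear involution $Y\mapsto X_NY^*X^{-1}$ on the space of intertwiners, so they span this space over $\mathbb C$. By linearity, (6) holds for all intertwiners.

If $S$ commutes with $\rho(G_D)$, then $YS$ is an intertwiner. Applying (6) to $Y$ and to $YS$ shows that $S$ commutes with $vv^\dagger$. By the double commutant theorem, $vv^\dagger$ lies in the span of $\rho(G_D)$. Conjugation with $Y$ yields (4). ∎

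The mixing matrix follows from (5) as in [4]. Choose a unitary $\Omega$ with $X=\Omega\Omega^T$ and one column proportional to $v$. Then $\Omega^Tm_\nu\Omega$ is real and block-diagonal, so

$$
U_{PMNS}=V\,R(\theta)\,K_\nu,\qquad V=U_e^\dagger\,\Omega, \tag{7}
$$

up to permutations of rows and columns. Here $U_e$ diagonalizes $\rho(G_e)$, $R(\theta)$ is a real rotation of the two columns orthogonal to $v$, and $K_\nu$ is diagonal with entries $\pm1,\pm i$. The four real parameters of $m_\nu$ are the three masses and $\theta$.

### 2.2 The groups

We take $G_f=\Delta\times G_{\rm aux}$. Here $G_{\rm aux}$ is any finite abelian group, and $\Delta$ is $\Delta(3n^2)$ or $\Delta(6n^2)$ with $n\ge2$, $n\neq3$. Set $\eta=e^{2\pi i/n}$ and $\omega=e^{2\pi i/3}$. Let $\mathcal T$ be the group of diagonal matrices whose entries are powers of $\eta$.

In the faithful triplet, $\Delta$ consists of the products $TP$ with $T\in\mathcal T$, $\det T=1$, and $P$ a permutation matrix. For $\Delta(3n^2)$ only even permutations occur. We write $\pi(g)=P$, and denote the transpositions by $P_{ij}$. The cyclic permutation $P_c$ maps $(x_1,x_2,x_3)$ to $(x_2,x_3,x_1)$. A matrix with exactly one non-zero entry in each row and column is called monomial.

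The representation $\rho$ is this triplet times a character of $G_{\rm aux}$, while $\sigma$ is arbitrary. As in [6], we require $X\Delta^*X^{-1}=\Delta$.

From [15,16] we use the list of irreducible representations of $\Delta$ of dimension at most three. They are singlets, doublets with image $S_3$ (only for $\Delta(6n^2)$), and triplets in which each $g$ acts as a monomial matrix with permutation $\pi(g)$.

We denote the coordinate vectors by $e_i$ and the columns of the tribimaximal matrix $U_{TB}$ by

$$
t_1=\tfrac1{\sqrt6}(2,-1,-1)^T,\qquad t_2=\tfrac1{\sqrt3}(1,1,1)^T,\qquad t_3=\tfrac1{\sqrt2}(0,1,-1)^T.
$$

Relabeling the coordinates maps $\Delta$ to itself and does not affect (7).

## 3 Possible choices of $G_e$, $Z$ and $X$

### 3.1 Singlets of subgroups and choices of $G_e$

Let $H\subset G_f$ be a subgroup, and let $w$ span a singlet of $H$ that occurs only once in $\rho$. There are three possibilities.

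1. If $\pi(H)$ is trivial, then $\rho(H)$ is diagonal and $w\propto e_k$.
2. If $\pi(H)=\{1,P_{ij}\}$, then $w$ lies along the third vector $e_k$ or in the $(ij)$-plane. In the plane it is an eigenvector of an off-diagonal $2\times2$ matrix whose entries differ by a power of $\eta$. Thus $w\propto e_i+\lambda e_j$ with $\lambda^{2n}=1$.
3. If $\pi(H)$ contains $P_c$, then $w$ is an eigenvector of some $TP_c\in\Delta$. Since $\det T=1$, we can write $TP_c=\Phi_0P_c\Phi_0^{-1}$ with $\Phi_0\in\mathcal T$. The eigenvector with eigenvalue $\omega^k$ is
$$
v_k=\tfrac1{\sqrt3}\,\Phi_0\,(1,\omega^k,\omega^{2k})^T. \tag{8}
$$

Taking $H=G_e$, the columns of $U_e$ form one of the bases

$$
\mathcal B_1=\{e_1,e_2,e_3\},\qquad \mathcal B_2=\{e_k,\ (e_i\pm\lambda e_j)/\sqrt2\},\qquad \mathcal B_3=\{v_0,v_1,v_2\}.
$$

All of them occur. For $\mathcal B_1$ take the diagonal subgroup, and for $\mathcal B_3$ the $Z_3$ generated by $TP_c$. For $\mathcal B_2$, with any $\lambda^{2n}=1$, combine a suitable $TP_{ij}\in\Delta(6n^2)$ with the diagonal element that has entries $\eta$ on $e_i,e_j$ and $\eta^{-2}\ne\eta$ on $e_k$.

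### 3.2 Choices of $Z$

*If (4) holds, then up to a phase and a relabeling of coordinates, $v$ is of one of four types:*

$$
\text{I: } e_k,\qquad \text{II: } \frac{e_i+\lambda e_j}{\sqrt2}\ \ (|\lambda|=1),\qquad \text{III: } \Phi\,t_2,\qquad \text{IV: } \Phi\,t_1. \tag{9}
$$

*For type III, $\Phi=\Phi_0\,\mathrm{diag}(1,\omega^k,\omega^{2k})$ with $\Phi_0\in\mathcal T$. For type IV, $\Phi\in\mathcal T$ and $\Delta=\Delta(6n^2)$.*

To prove this, recall that the span of $\rho(G_D)$ is a sum of full matrix algebras, each acting identically on all copies of one irreducible representation. Since $vv^\dagger$ belongs to this span and has rank one, $v$ lies in an irreducible subspace $\mathcal E$ of multiplicity one.

If $\dim\mathcal E=1$, subsection 3.1 shows that $v$ is of type I, II or III. Otherwise $\rho(G_D)$ is non-abelian. The equivalent representation $\sigma(G_D)$ is then non-abelian too, so $\sigma$ is either a singlet plus a doublet or a triplet. As before, $W$ is a unitary intertwiner with $Wv=u$.

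**Singlet plus doublet.** The doublet is $W\mathcal E$, and it contains $u$. Since $G_D$ acts irreducibly on it, its image there is all of $S_3$, up to phases. On the doublet, $\sigma(z)$ has eigenvalues $+1$ and $-1$, so it is proportional to a transposition of this $S_3$. Hence there is $h\in G_D$ such that $\rho(h)$ is traceless on $\mathcal E$ and has $v$ as an eigenvector. Let $w$ span the singlet of $G_D$ orthogonal to $\mathcal E$.

Suppose $\pi(G_D)=\{1,P_{ij}\}$. Then $\mathcal E$ is the $(ij)$-plane. There $\rho(h)$ is monomial with distinct eigenvalues, so $v$ is of type I or II.

Suppose instead that $\pi(G_D)$ contains $P_c$. Then $w=\Phi t_2$ by (8). A monomial matrix with eigenvector $t_2$ is proportional to a permutation matrix, so

$$
\rho(g)\propto\Phi\,\pi(g)\,\Phi^{-1}\qquad(g\in G_D). \tag{10}
$$

As $\rho(G_D)$ is non-abelian, $\pi(G_D)=S_3$. Each $\Phi P_{ij}\Phi^{-1}$ is therefore proportional to an element of $\Delta$, which forces $\Phi\in\mathcal T$ up to a phase. Tracelessness on $\mathcal E$ means that $\pi(h)$ is a transposition, say $P_{23}$. Its eigenvectors in $\mathcal E$ are $\Phi t_3$ and $\Phi t_1$, of types II and IV.

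**Triplet.** Now $\sigma(z)$ is a monomial involution, so $u$ is of type I or II. The normal subgroup $H_0=\{g\in G_D:\pi(g)=1\}$ acts diagonally on both $L$ and $N$.

Suppose $H_0$ does not act by scalars. We claim that its three characters on $L$ are distinct. If $\pi(G_D)$ contains $P_c$, the characters are permuted cyclically, so equality of two implies equality of all. If $\pi(G_D)=\{1,P_{ij}\}$, any coincidence implies that the characters on $e_i$ and $e_j$ agree, which would make $\rho(G_D)$ abelian. This proves the claim.

It follows that $W$ maps coordinate lines to coordinate lines. Then $Z=\pm W^\dagger\sigma(z)W$ is monomial, and $v$ is of type I or II.

Finally, suppose $H_0$ acts by scalars. Then $\pi(G_D)$ cannot be cyclic, so it equals $S_3$. The elements with even $\pi(g)$ form a subgroup of index two with eigenvectors (8). The remaining elements permute these three lines as an involution, and so fix one of them. Call its unit vector $w=\Phi t_2$. Then (10) holds and $\mathcal E=w^\perp$.

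The vector $Ww$ is an eigenvector of all monomial matrices $\sigma(g)$, $g\in G_D$. Hence $Ww=\Phi't_2$ for a diagonal phase matrix $\Phi'$, and $\sigma(g)\propto\Phi'\pi(g)\Phi'^{-1}$. Since $u$ is of type I or II and orthogonal to $Ww$, we have $u\propto\Phi'(e_i-e_j)$. This is the non-degenerate eigenvector of $\sigma(h)$ for an $h\in G_D$ with $\pi(h)=P_{ij}$. Thus $v\propto\Phi(e_i-e_j)$, which is of type II. ∎

For types III and IV the matrix $Z$ is not monomial, so it does not represent any element of $G_f$.

### 3.3 Choices of $X$

*Every consistent $X$ is a phase times $TP$, with $T\in\mathcal T$ and $P$ a permutation matrix.*

Indeed, $\Delta^*=\Delta$, so $\Delta$ permutes the three lines $\mathbb C\,Xe_i$. By irreducibility it does so transitively. The diagonal subgroup is abelian and normal, so it acts on the lines trivially or by even permutations. In either case the cubes of the diagonal elements fix each line.

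Since $\eta^3\neq1$, the only common eigenlines of these cubes are the coordinate lines. Hence $X$ is monomial. The condition $XP_cX^{-1}\in\Delta$ then shows that the ratios of its non-zero entries are powers of $\eta$. ∎

For types III and IV, the relation $XZ^*=ZX$ says that the symmetric monomial matrix $\Phi^\dagger X\Phi^*$ has $t_2$ or $t_1$ as an eigenvector. It is therefore proportional to $1$ or to a transposition. For type IV the transposition must be $P_{23}$, and for type III we can arrange this by relabeling.

Dropping an overall phase, we are left with two options, which we label by $\kappa$:

$$
X=\Phi\Phi^T\ \ (\kappa=i),\qquad X=\Phi P_{23}\Phi^T\ \ (\kappa=1),\qquad \Omega=\Phi\,U_{TB}\,\mathrm{diag}(1,1,-i\kappa). \tag{11}
$$

For $\kappa=i$, the form of $X$ found above requires $\Phi\in\mathcal T$.

### 3.4 Field content for types III and IV

All the options just listed are realized. In both constructions $L$ is neutral under $G_{\rm aux}$, and $\iota$ is defined on $\Delta$ by $X$.

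**Type III.** Let $G_{\rm aux}=Z_3\times Z_2$, with generators $y$ and $z$. The fields $N_0,N_1,N_2$ are singlets of $\Delta$, with $\sigma(y)=\mathrm{diag}(1,\omega,\omega^2)$. The element $z$ changes the sign of $N_k$ only.

Let $G_D=Z_3$ be generated by $(\Phi_0P_c\Phi_0^{-1})\,y$. The span of $\sigma(G_D)$ contains all diagonal matrices, so (4) holds with $v=v_k$. CP is implemented as follows.

- For $\kappa=1$, take $X_N=1$ and $\iota(y)=y^{-1}$. Here $Xv_j^*=v_j$.
- For $\kappa=i$, take $k=0$ and $\iota(y)=y$, and let $X_N$ exchange $N_1$ and $N_2$. Here $Xv_j^*=v_{-j}$.

In both cases $\iota(z)=z$ and $\iota(G_D)=G_D$, and the matrix with rows $v_j^\dagger$ is an invertible solution of (2).

**Type IV.** Let $G_f=\Delta(6n^2)\times Z_2$, with $Z_2$ generated by $z_0$. Define $\sigma(g)=\pi(g)$ on $\Delta$ and $\sigma(z_0)=1-2t_2t_2^T$. Thus $N$ consists of an odd singlet and an even doublet.

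Take $G_D=\Phi S_3\Phi^{-1}$, $X=\Phi P\Phi^T$ and $X_N=P$, where $P=1$ or $P_{23}$, and $\iota(z_0)=z_0$. The solutions of (2) are

$$
Y=\left[y_1\,t_2t_2^T+y_2\,(1-t_2t_2^T)\right]\Phi^\dagger,\qquad y_{1,2}\in\mathbb R.
$$

For $z=P_{23}\,z_0$ we have $\sigma(z)=2t_1t_1^T-1$. The permutation matrices span all linear maps of the doublet, so (4) holds with $v=\Phi t_1$. With the same fields, $z=z_0$ gives $v=\Phi t_2$, and $z=P_{23}$ gives $v=\Phi t_3$.

### 3.5 Summary of choices

Table 1 lists all combinations. Under the assumptions of section 2, every pattern with a coupling-independent mass eigenvector belongs to one of its entries.

| | I | II | III | IV |
|---|---|---|---|---|
| $\mathcal B_1$ | zero | zero | column $t_2$ | column $t_1$ |
| $\mathcal B_2$ | zero | zero, or $(\frac12,\frac14,\frac14)$ | **case 6)** | **case 7)** |
| $\mathcal B_3$ | cases 1), 2) | case 3) | **case 4)** | **case 5)** |

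*Table 1. Charged lepton basis versus type of $v$. "Zero" means that the fixed column has a vanishing entry. The triple gives squared moduli.*

For $\mathcal B_3$ and type I, $X$ is either a transposition with phases or diagonal, which gives cases 1) and 2) of [6]. For type II these two forms are related by $X\to ZX$, and both give case 3). The entries for $\mathcal B_1$ with types III and IV have $V=U_{TB}\,\mathrm{diag}(1,1,-i\kappa)$ and are known from $S_4$ [4].

For the known series we do not track the discrete values of the angles, because the bound in subsection 4.1 holds for all real values.

## 4 Mixing patterns

Let $f$ be the fixed column of $V$, and set $p_\alpha=|f_\alpha|^2$. Let $a,b$ be the other two columns, in their order. The rotation turns them into $a'=a\cos\theta-b\sin\theta$ and $b'=a\sin\theta+b\cos\theta$, with

$$
|b'_\alpha|^2=|a_\alpha|^2\sin^2\theta+|b_\alpha|^2\cos^2\theta+\mathrm{Re}(a_\alpha b_\alpha^*)\sin2\theta. \tag{12}
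$$

Write $r=\sin^2\theta_{13}$. If $f$ is the first or the second PMNS column, we take $b'$ as the third. Then

$$
r=|b'_e|^2,\qquad \sin^2\theta_{23}=\frac{|b'_\mu|^2}{1-r},\qquad \sin^2\theta_{12}=1-\frac{p_e}{1-r}\quad\text{or}\quad\frac{p_e}{1-r}, \tag{13}
$$

respectively. The quadratic form (12) has trace $1-p_\alpha$ and determinant $(\mathrm{Im}\,a_\alpha b_\alpha^*)^2$. A given reactor angle can therefore be reached if and only if

$$
(\mathrm{Im}\,a_eb_e^*)^2\le r\,(1-p_e-r). \tag{14}
$$

If $f$ is the third column, we take $b'$ as the second. Then $r=p_e$, $\sin^2\theta_{23}=p_\mu/(1-r)$ and $\sin^2\theta_{12}=|b_e'|^2/(1-r)$. In all cases the CP phases follow from (20).

### 4.1 The known series

We compare the fixed columns with the $3\sigma$ ranges (21). These exclude a vanishing entry, a trimaximal column, and the column $(\frac12,\frac14,\frac14)$.

What remains is the column of case 3), $p_k=\frac23\sin^2(\psi+2\pi k/3)$, which includes $t_1$. As in [6], there are three placements.

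- As the second column, it has an entry below $0.08$, which is excluded.
- As the third column, it gives $|\sin^2\theta_{23}-\frac12|=\sqrt{r(2-3r)}/(2-2r)>0.10$, which is excluded.
- As the first column, it has $p_e\le\frac23$.

Every viable pattern of the known series thus obeys

$$
\sin^2\theta_{12}\ge1-\frac{2}{3(1-r)}>0.316. \tag{15}
$$

### 4.2 Cases 4) and 5): analytical results

For the basis $\mathcal B_3$, only the relative phase matrix of the two sectors matters. Up to an overall phase it equals $\mathrm{diag}(e^{i\chi},e^{i\psi},e^{-i\psi})$, where

$$
\chi=\frac{\pi j}{n},\qquad \psi=\frac{\pi l}{n},\qquad j\equiv l \pmod 2.
$$

All such pairs of integers occur. The extra factor $\mathrm{diag}(1,\omega^k,\omega^{2k})$ allowed for type III only permutes the rows.

Set $\psi_k=\psi+2\pi k/3$, $c_k=\cos\psi_k$ and $s_k=\sin\psi_k$. From (7) and (11), row $k$ of $V$ is

$$
V_k=\left(\frac{\sqrt2}{3}\,(e^{i\chi}-c_k),\quad \frac13\,(e^{i\chi}+2c_k),\quad \kappa\sqrt{\frac23}\,s_k\right). \tag{16}
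$$

**Case 4).** The second column of (16) is fixed:

$$
p_k=\tfrac19\left(1+4c_k\cos\chi+4c_k^2\right),
$$

$$
|b_k'|^2=\tfrac29\left(1-2c_k\cos\chi+c_k^2\right)\sin^2\theta+\tfrac23s_k^2\cos^2\theta+\tfrac{2}{3\sqrt3}\,s_k\,\xi_k\sin2\theta.
$$

Here $\xi_k=\cos\chi-c_k$ for $\kappa=1$, and $\xi_k=\sin\chi$ for $\kappa=i$.

The fixed column satisfies $\sum_kf_kf_{k+1}^*=0$, and hence $|f_\mu f_\tau|\le|f_e|\,(|f_\mu|+|f_\tau|)$. By (21), it cannot be the third PMNS column.

**Case 5).** The first column of (16) is fixed:

$$
p_k=\tfrac29\left(1-2c_k\cos\chi+c_k^2\right),
$$

$$
|b_k'|^2=\tfrac19\left(1+4c_k\cos\chi+4c_k^2\right)\sin^2\theta+\tfrac23s_k^2\cos^2\theta+\tfrac{\sqrt2}{3\sqrt3}\,s_k\,\xi_k\sin2\theta.
$$

Here $\xi_k=\cos\chi+2c_k$ for $\kappa=1$, and $\xi_k=\sin\chi$ for $\kappa=i$.

In both cases $(\chi,\psi)\to(-\chi,-\psi)$ gives the complex conjugate pattern, so both signs of $\sin\delta$ occur.

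### 4.3 Cases 6) and 7): analytical results

The basis $\mathcal B_2$ contains one coordinate vector. It is either $e_1$ or, after a possible exchange $2\leftrightarrow3$, $e_3$. Up to phases of the rows, these two orientations give

$$
V_a=\begin{pmatrix}\sqrt{\frac23}&\frac1{\sqrt3}&0\\[2pt] -\frac{\cos\psi}{\sqrt3}&\sqrt{\frac23}\cos\psi&\kappa\sin\psi\\[2pt] -\frac{\sin\psi}{\sqrt3}&\sqrt{\frac23}\sin\psi&-\kappa\cos\psi\end{pmatrix},\qquad
V_b=\begin{pmatrix}\frac{2-e^{i\varphi}}{\sqrt{12}}&\frac{1+e^{i\varphi}}{\sqrt6}&-\frac{i\kappa e^{i\varphi}}2\\[2pt] \frac{2+e^{i\varphi}}{\sqrt{12}}&\frac{1-e^{i\varphi}}{\sqrt6}&\frac{i\kappa e^{i\varphi}}2\\[2pt] -\frac1{\sqrt6}&\frac1{\sqrt3}&\frac{i\kappa}{\sqrt2}\end{pmatrix}. \tag{17}
$$

The angles $2\psi$ and $\varphi$ take the values $\pi l/n$. For type III with $\kappa=1$, they take the values $\pi l/n+2\pi k/3$.

**Case 6).** The second column of (17) is fixed. One of its squared moduli is $\frac13$, which by (21) must be $|U_{\mu2}|^2$ or $|U_{\tau2}|^2$. Then $0.280\le p_e\le0.314$, and the right-hand side of (14) is below $0.018$.

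For $\kappa=i$ the two orientations are related by relabeling. The left-hand side of (14) is $\frac13\sin^2\psi\cos^2\psi>0.08$, so this option is excluded.

For $V_b$ with $\kappa=1$, we may take the first row as the electron row. The left-hand side is $(1-2\cos\varphi)^2/48$, with $\cos\varphi=3p_e-1<0$. It exceeds $0.020$, so this option is excluded too.

Only the real matrix $V_a$ with $\kappa=1$ remains. It conserves CP. Taking its second row as the electron row and its first as the tau row, we find

$$
\sin^2\theta_{12}=\frac{2\cos^2\psi}{3\cos^2\theta_{13}},\qquad
\cos\theta_{12}\sin\theta_{23}\pm\sin\theta_{12}\sin\theta_{13}\cos\theta_{23}=\frac1{\sqrt3}. \tag{18}
$$

The upper sign holds for $\delta=0$ and the lower one for $\delta=\pi$. The second relation does not depend on $n$. Exchanging the muon and tau rows sends $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$.

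**Case 7).** The first column of (17) is fixed. For $V_a$, the squared modulus $\frac23$ must be $|U_{e1}|^2$, so the bound (15) is saturated.

For $V_b$, the squared modulus $\frac16$ must be $|U_{\mu1}|^2$ or $|U_{\tau1}|^2$, and

$$
\cos^2\theta_{12}\cos^2\theta_{13}=\frac{5-4\cos\varphi}{12}. \tag{19}
$$

The option $\kappa=i$ violates (14): its left-hand side is $\sin^2\varphi/24>0.011$, while its right-hand side is below $0.009$. For $\kappa=1$, $n=5$ and $\varphi=4\pi/5$ one obtains $\sin^2\theta_{12}=0.298$. The solution closest to the data has $\sin^2\theta_{23}=0.589$, slightly above the $3\sigma$ limit.

### 4.4 Numerical results

Table 2 gives five examples. The entries are direct evaluations of the formulae above. We have not performed a scan and do not claim that these are the best choices.

| | A | B | C | D | E |
|---|---|---|---|---|---|
| case | 6) | 5) | 4) | 5) | 5) |
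| $n$ | 5 | 5 | 10 | 10 | 10 |
| $\kappa$ | $1$ | $1$ | $i$ | $1$ | $i$ |
| indices | $l=6,\ k=-1$ | $j=2,\ l=0$ | $j=6,\ l=0$ | $j=4,\ l=-6$ | $j=1,\ l=7$ |
| $(\psi_e,\psi_\mu)$ | $\psi=48^\circ$ | $(0^\circ,240^\circ)$ | $(120^\circ,0^\circ)$ | $(12^\circ,132^\circ)$ | $(6^\circ,126^\circ)$ |
| fixed PMNS column | 2 | 2 | 2 | 2 | 3 |
| $\theta$ | $52.2^\circ$ | $10.4^\circ$ | $113.8^\circ$ | $159.8^\circ$ | $32.7^\circ$ |
| $\sin^2\theta_{13}$ | input | input | input | input | 0.0216 |
| $\sin^2\theta_{12}$ | 0.305 | 0.314 | 0.298 | 0.307 | input |
| $\sin^2\theta_{23}$ | 0.574 | 0.559 | 0.498 | 0.496 | 0.560 |
| $\delta$ | $180^\circ$ | $235^\circ$ | $204^\circ$ | $207^\circ$ | $195^\circ$ |
| $\lvert\sin\alpha\rvert$ | 0 | 0.46 | 0.92 | 0.47 | 0.37 |
| $\lvert\sin\beta\rvert$ | 0 | 0 | 0.88 | 0.79 | 0.18 |

*Table 2. The angle marked "input" is set to its central value in (1). This leaves two solutions for $\theta$, of which one is shown. Of the two complex conjugate patterns, we quote the phase with $\sin\delta\le0$. The angles $\psi_e,\psi_\mu$ are the values of $\psi_k$ in the electron and muon rows.*

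As an illustration, consider pattern D, which has $\chi=72^\circ$. Its fixed column is $(p_e,p_\mu,p_\tau)=(0.3005,\,0.4136,\,0.2859)$, and (12) becomes

$$
|b'_e|^2=0.34975-0.32093\cos2\theta+0.12819\sin2\theta,
$$

$$
|b'_\mu|^2=0.29319+0.07499\cos2\theta-0.20817\sin2\theta.
$$

At $\theta=159.77^\circ$ these equal $0.0224$ and $0.4853$. Equations (13) and (20) then give $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{23}=0.496$ and $\cos\delta=-0.89$.

With one continuous parameter, pattern D lies inside all four $1\sigma$ intervals in (1). All five examples lie inside the $3\sigma$ ranges and have a solar angle below the bound (15). Patterns A and B need only $\Delta(150)$, and pattern C can be realized with $\Delta(300)$.

## 5 Summary and conclusions

We have extended the analysis of $\Delta(3n^2)$ and $\Delta(6n^2)$ with CP to seesaw theories whose Yukawa and Majorana matrices preserve different subgroups. The light neutrinos inherit a $Z_2\times CP$ symmetry precisely when (4) holds. The fixed mass eigenvector is then of one of the four types in (9). Two of these are not available in the conventional approach, and they lead to the four series (16) and (17). Each series is realized by an explicit field content.

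The new patterns have as few continuous parameters as cases 1) to 3), but they are not subject to the bound (15). They reproduce the measured solar angle for $n=5$, and all oscillation angles and the Dirac phase within $1\sigma$ for $n=10$. By appendix B, enlarging the finite group in the conventional approach cannot produce our examples.

The classification assumes three right-handed neutrinos, an invertible Yukawa matrix, a common CP symmetry of $Y$ and $M$, and $n\ne3$. Like [6], we have treated the residual symmetries as exact and have not constructed a flavon potential. Since the discrete indices can be chosen, agreement with present data is not by itself evidence for a pattern. The test lies in the correlated values of $\theta_{12}$, $\theta_{23}$ and $\delta$ in table 2.

## A Conventions and global fit results

We use the parametrization of [6], $U_{PMNS}=\tilde U\,\mathrm{diag}(1,e^{i\alpha/2},e^{i(\beta/2+\delta)})$, with $\tilde U$ in the standard form. Writing $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, we have

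$$
|U_{\mu2}|^2=c_{12}^2c_{23}^2+s_{12}^2s_{23}^2s_{13}^2-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta,\qquad
\alpha=2\arg\frac{U_{e2}}{U_{e1}},\qquad \beta=2\arg\frac{U_{e3}}{U_{e1}}. \tag{20}
$$

The matrix $K_\nu$ can shift $\alpha$ and $\beta$ by $\pi$.

The data are taken from the variant "with ATM-IC23" of [2]. For normal ordering its $3\sigma$ ranges are $0.02069$–$0.02400$ for $\sin^2\theta_{13}$, $0.2875$–$0.3212$ for $\sin^2\theta_{12}$, $0.441$–$0.581$ for $\sin^2\theta_{23}$, and $117^\circ$–$406^\circ$ for $\delta$. Squaring the $3\sigma$ ranges of the matrix elements, merging the muon and tau rows and rounding outwards gives

$$
\begin{array}{c|ccc}
 & i=1&i=2&i=3\\ \hline
|U_{ei}|^2&0.664\text{–}0.698&0.280\text{–}0.314&0.0206\text{–}0.0241\\
|U_{\mu i}|^2,\ |U_{\tau i}|^2&0.067\text{–}0.257&0.234\text{–}0.470&0.409\text{–}0.569
\end{array} \tag{21}
$$

## B The examples do not arise from residual subgroups of a finite group

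*No finite subgroup of $U(3)$ contains both an abelian $G_e$ distinguishing the generations and an element $\pm(2vv^\dagger-1)$ such that $v$, in the eigenbasis of $G_e$, has the squared moduli $p_\alpha$ of one of the patterns A to E.*

The proof uses the integrality of traces, a tool applied to lepton mixing in [17]. Suppose such a group exists. For $Q=\mathrm{diag}(q_e,q_\mu,q_\tau)\in G_e$, the traces of $Q$ and of $(2vv^\dagger-1)Q$ are algebraic integers. Hence so is $2v^\dagger Qv$.

Let $\alpha,\beta,\gamma$ denote the three flavors in any order. Choose $Q,Q'\in G_e$ with $q_\alpha\neq q_\beta$ and $q'_\alpha\ne q'_\gamma$. The matrix $(Q-q_\beta)(Q'-q'_\gamma)$ has a single non-zero entry, and it is a combination of elements of $G_e$ with roots of unity as coefficients. Therefore

$$
2\,p_\alpha\,(q_\alpha-q_\beta)(q'_\alpha-q'_\gamma)\quad\text{is an algebraic integer.} \tag{22}
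$$

Let $\mathrm{val}$ be a 3-adic valuation of the algebraic numbers with $\mathrm{val}(3)=1$. For a root of unity $\zeta\neq1$, $\mathrm{val}(1-\zeta)$ equals $1/(2\cdot3^{m-1})$ if $\zeta$ has order $3^m$, and zero otherwise. Thus (22) requires $\mathrm{val}(p_\alpha)\ge-1$.

Patterns B, C, D and E contain, respectively, the entries

$$
p_e=\frac{5-\sqrt5}{9},\qquad p_e=\frac{3+\sqrt5}{18},\qquad p_\tau=\frac{17-3\sqrt5}{36},\qquad p_\mu=\frac{13+3\sqrt5}{36}.
$$

The numerators have norms $20$, $4$, $244$ and $124$, all prime to three. Each entry therefore has valuation $-2$, a contradiction.

Pattern A has $(p_e,p_\mu,p_\tau)=\frac13(1+c,\,1-c,\,1)$, where $2c=\zeta+\zeta^{-1}$ and $\zeta=e^{8\pi i/15}$. We have $2(1\pm c)=(1\pm\zeta)(1\pm\zeta^{-1})$ and $2c=\zeta^{-1}(1+\zeta^2)$. These numbers have valuation zero, because $\zeta$, $-\zeta$ and $-\zeta^2$ have orders $15$, $30$ and $30$. Hence every $p_\alpha$ has valuation $-1$.

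By (22), all ratios of eigenvalues in $G_e$ are then cube roots of unity. Modulo scalars, $G_e$ is a subgroup of $Z_3\times Z_3$ that distinguishes the generations. It therefore contains an element $Q\propto\mathrm{diag}(1,\omega,\omega^2)$. For this element, $2v^\dagger Qv$ is a root of unity times $2c\,(1-\omega)/3$. Its valuation is $-\frac12$, again a contradiction. ∎
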